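\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{parskip}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title[Factors of Rank-One Subshifts and Their Products]{Arbitrary Topological Factors of Rank-One Subshifts and Their Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Gao and Ziegler that every topological factor of a rank-one subshift is finite or isomorphic to the subshift. For bounded spacer parameter we also determine the limit set of every point under every product $T^{\ell_1}\times\cdots\times T^{\ell_d}$ of nonzero powers of the shift, and we describe all factors of the transitive components of these products up to almost one-to-one maps.
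\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction and Definitions}
Gao and Hill \cite{GH} solved the topological isomorphism problem for rank-one subshifts, and Gao and Ziegler \cite{GZ1} computed their maximal equicontinuous factors. In \cite{GZ2} Gao and Ziegler showed that a factor of a rank-one subshift is finite or isomorphic to it, provided that the factor is again a subshift. They conjectured that this proviso is unnecessary. Our first result proves the conjecture.

\begin{maintheorem}\label{thm:A}
Let $(X,T)$ be a rank-one subshift and let $\varphi$ be a factor map from $(X,T)$ onto an arbitrary topological dynamical system $(Y,S)$. Then either $Y$ is finite or $\varphi$ is an isomorphism.

The same holds for factor maps defined on $(C,T^\ell)$, where $\ell\neq0$ and $C$ is the closure of any $T^\ell$-orbit in $X$.
\end{maintheorem}

A general factor map is not given by a sliding block code, so we study orbit closures of pairs instead. When the spacer parameter is bounded we can determine the orbit closures of all finite tuples, and this extends Theorem~\ref{thm:A} to products. We give the definitions before stating these results.

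A \textit{topological dynamical system} is a compact metric space with a homeomorphism, and a \textit{factor map} is a continuous equivariant surjection. (For a non-invertible factor, such as the one-sided shift, Theorem~\ref{thm:A} applies to the natural extension.) The shift on $2^\Zz$ is $(Tx)(k)=x(k+1)$.

A rank-one construction is specified by a \textit{cutting parameter}, consisting of integers $q_n\geq2$ for $n\geq 0$, and a \textit{spacer parameter}, consisting of integers $a_{n,i}\geq0$ for $1\leq i<q_n$. These determine words $v_0=0$ and
\begin{equation}\label{eq:vn}
v_{n+1}=v_n1^{a_{n,1}}v_n\cdots v_n1^{a_{n,q_n-1}}v_n .
\end{equation}
Let $h_n$ be the length of $v_n$. Let $V$ be the right-infinite word that begins with every $v_n$, and $V^*$ the left-infinite word that ends with every $v_n$. The \textit{rank-one subshift} $X$ consists of those $x\in2^\Zz$ whose finite subwords all occur in $V$. Theorem~\ref{thm:A} is trivial for finite $X$, so we always assume that $X$ is infinite.

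Suppose now that the spacer parameter is bounded. Then $X$ is minimal. By \cite[Theorems 1.1 and 1.5]{GZ1}, it has a largest finite factor $\pi:X\to\Zz/p\Zz$, with $\pi(Tx)=\pi(x)+1$, and $p=1$ exactly when $X$ is weakly mixing. Call a point of $X$ \textit{exceptional} if it is a shift of a word $V^*1^aV$. There are only finitely many exceptional orbits. Write $x\approx x'$ if $x$ and $x'$ lie in the same orbit or are both exceptional.

For $k\in\Zz^d$ put $T^k=T^{k_1}\times\cdots\times T^{k_d}$, and apply $\pi$ to tuples coordinatewise. We call $X$ \textit{symmetric} if $a_{n,i}=a_{n,q_n-i}$ for all large $n$ and all $i$. A vector $\ell\in(\Zz\setminus\{0\})^d$ is \textit{admissible} unless $X$ is symmetric and $\ell_i=-\ell_j$ for some $i,j$. Admissibility costs no generality: if $X$ is symmetric, then $T^{-1}$ is isomorphic to $T$ (see Section~\ref{sec:orbits}), and we may replace each $\ell_i$ by $|\ell_i|$.

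Given $\ell$ and $x\in X^d$, two distinct indices $i,j$ are \textit{linked} if $\ell_i=\ell_j$ and $x_i\approx x_j$. In that case there is a unique integer $k_{ij}$ such that $x_j$ and $T^{k_{ij}}x_i$ agree on a right half-line if $\ell_i>0$, or on a left half-line if $\ell_i<0$ (Lemma~\ref{lem:approx}). We call $x$ \textit{unlinked} if no two indices are linked. Let $\omega(x)$ be the set of limit points of $T^{t\ell}x$ as $t\to+\infty$.

\begin{maintheorem}\label{thm:B}
Let $X$ be a rank-one subshift with bounded spacer parameter and let $\ell$ be admissible. Then for every $x\in X^d$,
$$\omega(x)=\{y\in X^d:\ \pi(y)\in\pi(x)+\Zz\ell,\ \text{ and } y_j=T^{k_{ij}}y_i\text{ for all linked } i,j\}.$$
\end{maintheorem}

Applied to $\ell$ and $-\ell$, this gives every orbit closure of $T^\ell$. The cutting parameter is unrestricted, and no points are excluded.

The space $X^d$ splits into finitely many \textit{components} $C=\pi^{-1}(\xi+\Zz\ell)$, where $\xi\in(\Zz/p\Zz)^d$. By Theorem~\ref{thm:B}, the points of $C$ with dense forward orbit in $C$ are exactly the unlinked ones. They form a dense $G_\delta$ subset of $C$. For $I\subseteq\{1,\dots,d\}$, let $\rho_I$ be the map that keeps the coordinates in $I$ and applies $\pi$ to the others, and put $C_I=\rho_I(C)$. On a coordinate in $\Zz/p\Zz$ we let $T$ act by adding $1$. A \textit{standard automorphism} of $C_I$ is a bijection of $C_I$ of the form $T^k\sigma$, where $k\in\Zz^d$ and $\sigma$ is a permutation of the coordinates in $I$ that preserves $\ell$.

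\begin{maintheorem}\label{thm:C}
Let $X$ be a rank-one subshift with bounded spacer parameter, let $\ell$ be admissible, and let $\varphi:(C,T^\ell)\to(Y,S)$ be a factor map defined on a component. Then there are a set $I$ and a finite group $H$ of standard automorphisms of $C_I$ such that $\varphi$ factors through $C_I/H$ and, for every unlinked $x\in C$ and every $x'\in C$,
$$\varphi(x')=\varphi(x)\iff\rho_I(x')\in H\rho_I(x).$$
Thus $Y$ is an almost one-to-one factor of $C_I/H$. If the $\ell_i$ are distinct, then $Y$ is isomorphic to $C_I/H$.
\end{maintheorem}

For example, if $X$ is weakly mixing, the only factors of $T\times T^2\times\cdots\times T^d$ are its $2^d$ coordinate projections. Theorem~\ref{thm:B} fails for unbounded spacer parameter (Example~\ref{ex:cantor}), and we do not classify the factors of products in that case.

Several ideas come from earlier work. Ruling out factors by finding the graph of a power of $T$ in the orbit closure of a pair is the method of Furstenberg, Keynes and Shapiro \cite{FKS}. Producing a small relative shift from two unequal spacers is the standard argument for Chacon's transformation \cite{dJ1,dJRS}, and a version of it appears in \cite{GZ2}. The closest predecessor of Theorems~\ref{thm:B} and~\ref{thm:C} is del Junco's theory of almost minimal power joinings \cite{dJ2}, a topological counterpart of Rudolph's work \cite{R}. For Chacon-type examples he described the orbit closures of tuples taken from a residual set, and he derived the factors of products from this description. Our deduction of Theorem~\ref{thm:C} follows that pattern. Auslander and Markley \cite{AM} proved disjointness results for powers of totally minimal systems that satisfy the conclusion of Proposition~\ref{prop:graphs} below. King \cite{K} showed that fourfold topological minimal self-joinings are impossible, so exceptional points cannot be avoided in a statement like Theorem~\ref{thm:B}.

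Section~\ref{sec:prelim} reduces Theorem~\ref{thm:A} to a statement about pairs. That statement is proved for bounded and unbounded spacer parameter in Sections~\ref{sec:bdd} and~\ref{sec:unbdd}. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:orbits} and~\ref{sec:products}.

\section{Preliminaries}\label{sec:prelim}
Intervals are intervals of integers, and $x[s,t]$ is the subword of $x$ on $[s,t]$. Put
$$A_n=\{a_{m,i}:m\geq n,\ 1\leq i<q_m\},\qquad Q_{n,N}=q_nq_{n+1}\cdots q_{N-1}\quad(N\geq n).$$
Each $A_n$ has at least two elements, since otherwise $V$ would be periodic and $X$ finite. Iterating \eqref{eq:vn} writes $v_N$ as $Q_{n,N}$ copies of $v_n$ separated by spacers. We call these the \textit{displayed} copies.

The following facts are due to Gao and Hill \cite{GH}. We include a short proof.

\begin{lemma}\label{lem:expected}
Each $x\in X$ has a unique family of occurrences of the words $v_n$, called \emph{expected}, with these two properties:
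\begin{enumerate}
\item[(a)] for each $n$, the expected $v_n$ are disjoint and cover all the $0$s of $x$;
\item[(b)] the expected $v_n$ are exactly the copies displayed in the expected $v_{n+1}$.
\end{enumerate}
The number of $1$s between consecutive expected $v_n$ belongs to $A_n$. Moreover, for each $n$ there is $M\geq n$, independent of $x$, such that
\begin{enumerate}
\item[(c)] every occurrence of $v_M$ in $x$ begins with an expected $v_n$;
\item[(d)] the word $x[k-h_M,k+h_M]$ determines whether an expected $v_n$ starts at $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The word $1^{-\Nn}V$ has a family satisfying (a) and (b), with the gaps between consecutive expected $v_n$ in $A_n$. The point $x$ is a limit of shifts of this word. Along a subsequence the shifted families converge at every level, and the limit is a family for $x$ with the same properties.

Now take any family satisfying (a) and (b). Choose $M$ so that two different spacers occur between the displayed copies of $v_n$ in $v_M$. Let $Q=Q_{0,n}$ be the number of $0$s in $v_n$. Number the $0$s of $x$ consecutively, so that the expected $v_n$ start at those whose number is divisible by $Q$. Let $g(j)$ be the number of $1$s between the $0$s numbered $j-1$ and $j$. If $Q\nmid j$, then $g(j)$ depends only on $j$ modulo $Q$. If $v_M$ occurs starting at the $0$ numbered $j$, then $g(j+sQ)\neq g(j+s'Q)$ for some $s,s'$, so $Q\mid j$. This proves (c).

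By counting $0$s, all copies of $v_n$ displayed in any occurrence of $v_M$ are expected. Conversely, every expected $v_n$ is displayed in an occurrence of $v_M$. This gives uniqueness and (d).
\end{proof}

In particular every point of $X\setminus\{1^\Zz\}$ contains every $v_n$, and so has a dense orbit.

Put $\bar x(k)=x(-k)$. The \textit{reversal} $\bar X=\{\bar x:x\in X\}$ is the rank-one subshift with parameters $q_n$ and $a_{n,q_n-i}$, and we always equip it with these parameters. The map $x\mapsto\bar x$ is an isomorphism from $(X,T^{-1})$ to $(\bar X,T)$.

\begin{lemma}\label{lem:asymptotic}
Suppose $y,y'\in X$ agree at all negative coordinates, $y(0)=0$ and $y'(0)=1$. Then $y[0,\infty)=V$, and $y'[0,\infty)$ is either $1^\Nn$ or $1^kV$ with $k\geq1$.
\end{lemma}

\begin{proof}
Fix $n$. We claim that the expected $v_n$ that start at negative coordinates are the same in $y$ and $y'$. If the common left half has infinitely many $0$s, this holds far to the left by Lemma~\ref{lem:expected}(d). If it has a first $0$, then an expected $v_n$ starts there in both points. In either case the claim follows by counting $0$s, and it is vacuous if the left half has no $0$.

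None of these occurrences contains the coordinate $0$, because $y(0)\neq y'(0)$. Hence in each of the two points the first $0$ at a nonnegative coordinate, if there is one, starts an expected $v_n$. As $n$ is arbitrary, the lemma follows.
\end{proof}

\begin{definition}
A pair in $X\times X$ is \textit{elementary} if it has one of the forms $(z,T^kz)$, $(z,1^\Zz)$ or $(1^\Zz,z)$, where $z\neq1^\Zz$ and $k\neq0$.
\end{definition}

Elementary pairs remain elementary under $T\times T$, under reversal, and under exchange of the two entries. Until the end of Section~\ref{sec:unbdd}, orbit closures of pairs are taken under $T\times T$.

\begin{lemma}\label{lem:proximal}
Let $x\neq x'$. If the orbit closure $Z$ of $(x,x')$ meets the diagonal, then $Z$ contains an elementary pair.
\end{lemma}

\begin{proof}
The points $x$ and $x'$ differ somewhere and agree on arbitrarily long intervals. So there are arbitrarily long intervals of agreement that are adjacent to a disagreement. After reversal if necessary, we may assume that the disagreement is on the right. Shifting it to the origin and passing to a limit gives $(y,y')\in Z$ as in Lemma~\ref{lem:asymptotic}, up to exchanging the entries. Let $s\to\infty$ through coordinates with $V(s)=0$. Any limit point of $(T^sy,T^sy')$ has the form $(z,1^\Zz)$ or $(z,T^{-k}z)$, with $z(0)=0$ and $k\geq1$.
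\end{proof}

\begin{lemma}\label{lem:reduction}
Suppose that the orbit closure of every pair of distinct points of $X$ contains an elementary pair. Let $C$ be the closure of a $T^\ell$-orbit, where $\ell\neq0$, and let $\varphi:(C,T^\ell)\to(Y,S)$ be a factor map. Then either $\varphi$ is an isomorphism or $Y$ is a single finite orbit.
\end{lemma}

\begin{proof}
Write $C(z)$ for the closure of the $T^\ell$-orbit of $z$. We first show that $C(z)=C$ for every $z\in C\setminus\{1^\Zz\}$. The $T$-orbit of $z$ is dense, so finitely many sets $T^jC(z)$ cover $X$. One of them contains a point whose $T^\ell$-orbit is dense in $C$, and then $C\subseteq T^jC(z)\subseteq T^jC$. Since $T^{j\ell}C=C$, iterating shows that these inclusions are equalities. Thus $C(z)=C$.

By compactness, $\varphi$ is an isomorphism if it is injective. Suppose instead that $\varphi(x)=\varphi(x')$ with $x\neq x'$. The set $R=\{(y,y')\in C\times C:\varphi(y)=\varphi(y')\}$ is closed and invariant under $T^\ell\times T^\ell$. The orbit closure of $(x,x')$ is covered by the sets $(T\times T)^jR$ with $0\leq j<|\ell|$. Hence $R$ contains an elementary pair.

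If $\varphi(z)=\varphi(1^\Zz)$ with $z\neq1^\Zz$, then $\varphi(z)$ is a fixed point with dense orbit, so $Y$ is a singleton. Suppose $\varphi(z)=\varphi(T^kz)$ with $z\neq1^\Zz$ and $k\neq0$. Then $T^kC=C(T^kz)=C$. The maps $\varphi T^k$ and $\varphi$ agree on the $T^\ell$-orbit of $z$, hence on $C$. Therefore $S^k\varphi=\varphi T^{k\ell}=\varphi$. So $S^k$ is the identity, and $Y$, which has a dense orbit, is a single finite orbit.
\end{proof}

\section{Bounded Spacer Parameters}\label{sec:bdd}
In this section all $a_{n,i}$ are at most $B$. Then $1^\Zz\notin X$, so $X$ is minimal. For $x\in X$, list the starting coordinates of the expected $v_n$ as
$$\cdots<e^x_n(-1)<e^x_n(0)\leq0<e^x_n(1)<\cdots .$$
The spacer that follows the expected $v_n$ numbered $m$ has length
$$c^x_n(m)=e^x_n(m+1)-e^x_n(m)-h_n\in[0,B].$$

\begin{proposition}\label{prop:graphs}
Every minimal subset of $(X\times X,T\times T)$ is the graph of a power of $T$.
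\end{proposition}

\begin{proof}
Let $Z$ be a minimal subset. It suffices to find in $Z$ a pair of points from the same orbit. Take $(x,x')\in Z$, and suppose that $x'$ is not a shift of $x$.

Fix $n$ large. Choose $s$ with $|e^{x'}_n(s)-e^x_n(0)|\leq(h_n+B)/2$, and put $\delta(m)=e^{x'}_n(s+m)-e^x_n(m)$. The function $\delta$ is not constant, and it changes by at most $B$ at each step. So there is $m$ such that $k_n=\delta(m)-\delta(0)$ satisfies $0<|k_n|\leq B$.

The expected $v_n$ numbered $0$ in $x$ and the one numbered $s$ in $x'$ overlap in at least $(h_n-B)/2$ coordinates. Let $t_n$ be a middle coordinate of the overlap, and put $t_n'=t_n+e^x_n(m)-e^x_n(0)$. Then
$$t_n'+k_n=t_n+e^{x'}_n(s+m)-e^{x'}_n(s).$$
Hence $T^{t_n'}x$ agrees with $T^{t_n}x$, and $T^{t_n'+k_n}x'$ agrees with $T^{t_n}x'$, on an interval around $0$ whose radius tends to infinity with $n$. Pass to a subsequence along which $k_n=k$ is constant and $(T^{t_n}x,T^{t_n}x')$ converges to $(z,z')$. Then both $(z,z')$ and $(z,T^{-k}z')$ belong to $Z$.

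The minimal sets $Z$ and $(\mathrm{id}\times T^k)Z$ intersect, so they are equal. Since $X$ is minimal and $k\neq0$, some $T^jz$ lies in the closure of the $T^k$-orbit of $z'$. Therefore $(z,T^jz)\in Z$.
\end{proof}

\begin{theorem}\label{thm:bdd}
Theorem~\ref{thm:A} holds when the spacer parameter is bounded.
\end{theorem}

\begin{proof}
Let $x\neq x'$. The orbit closure of $(x,x')$ contains a minimal set, which is the graph of some $T^k$. If $k\neq0$, this graph consists of elementary pairs. If $k=0$, Lemma~\ref{lem:proximal} provides an elementary pair. Now apply Lemma~\ref{lem:reduction}.
\end{proof}

\section{Unbounded Spacer Parameters}\label{sec:unbdd}
The next theorem completes the proof of Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:unbdd}
Theorem~\ref{thm:A} holds when the spacer parameter is unbounded. In this case $Y$ is a singleton whenever it is finite.
\end{theorem}

\begin{proof}
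Every word $1^Lv_n$ occurs in $V$. So $X$ contains $1^\Zz$ and the point $z_0=1^{-\Nn}V$ whose first $0$ is at the origin. Any point that has a first $0$ is a shift of $z_0$, because that $0$ starts an expected $v_n$ for every $n$.

Let $x\neq x'$, and let $Z$ be the orbit closure of $(x,x')$. We may assume $x\neq1^\Zz$. The orbit of $x$ is then dense, so $Z$ contains a pair $(z_0,w)$.

If $w$ has $0$s at coordinates $t_j\to-\infty$, then any limit point of $(T^{t_j}z_0,T^{t_j}w)$ has the form $(1^\Zz,z)$ with $z(0)=0$, and is elementary. Otherwise $w=1^\Zz$ or $w=T^kz_0$. Then $(z_0,w)$ is itself elementary unless $w=z_0$, in which case Lemma~\ref{lem:proximal} applies. In all cases $Z$ contains an elementary pair, so Lemma~\ref{lem:reduction} applies.

Finally, $C$ contains $1^\Zz$. This is clear if $C=\{1^\Zz\}$, and otherwise finitely many shifts of $C$ cover $X$. So $Y$ has a fixed point as well as a dense orbit. If $Y$ is finite, it is a singleton.
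\end{proof}

For bounded spacer parameter, Theorem~\ref{thm:B} shows that $X\times X$ has only countably many orbit closures. This can fail here.

\begin{example}\label{ex:cantor}
Let $v_{n+1}=v_n1^{3^n}v_n$, so that $h_n=3^n$. In any $x\neq1^\Zz$, the starting coordinates of the expected $v_n$ are all congruent modulo $3^n$. These residues define a map $f$ from $X\setminus\{1^\Zz\}$ to the $3$-adic integers. It is continuous by Lemma~\ref{lem:expected}(d), and $f(Tx)=f(x)-1$. For $\varepsilon\in\{0,2\}^\Nn$, any limit point of $T^{\sum_{j<n}\varepsilon_j3^j}z_0$ has a $0$ at the origin and is mapped to $-\sum_j\varepsilon_j3^j$. Thus $f(x)-f(x')$ is a continuous invariant function on $(X\setminus\{1^\Zz\})^2$ with uncountably many values. Pairs with different values have different orbit closures.
\end{example}

\section{Orbit Closures in Products}\label{sec:orbits}
For the rest of the paper all $a_{n,i}$ are at most $B$, and we use the notation of Section~\ref{sec:bdd}. We begin with three observations.

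First, if $K$ is a nonzero multiple of $p$, then $T^K$ acts minimally on each fiber of $\pi$. Indeed, the minimal sets of $T^K$ form a finite cyclic factor that refines $\pi$, and $\pi$ is the largest finite factor.

Second, suppose $a_{n,i}=a_{n,q_n-i}$ for all $n\geq N$ and all $i$. Replacing each expected $v_N$ by the reversed word is then an isomorphism from $X$ to $\bar X$, by Lemma~\ref{lem:expected}. Thus $T$ and $T^{-1}$ are isomorphic when $X$ is symmetric. The isomorphism permutes the fibers of $\pi$, since these are the minimal sets of $T^p$.

Third, $x$ is exceptional if and only if $x[s,\infty)=V$ for some $s$. For in that case Lemma~\ref{lem:expected}(c) shows that an expected $v_n$ starts at $s$ for every $n$, so the preceding $0$ ends an expected $v_n$ for every $n$. There is at most one such $s$, because $V$ is not periodic.

\begin{lemma}\label{lem:approx}
We have $x\approx x'$ if and only if $x'$ agrees with some $T^kx$ on a right half-line, and then $k$ is unique. The same holds for left half-lines. Two points of $X$ that differ in only finitely many coordinates are equal.
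\end{lemma}

\begin{proof}
If $x\approx x'$, then such a $k$ clearly exists on each side. It is unique because $X$ has no periodic point. Conversely, by Lemma~\ref{lem:asymptotic}, two distinct points that agree on a left half-line are both exceptional. Reversal gives the same for right half-lines. Lemma~\ref{lem:asymptotic} also shows that if $x\neq x'$ agree on a left half-line, then $x'$ agrees on a right half-line with some $T^kx$, $k\neq0$. By uniqueness of $k$, it does not agree with $x$ on any right half-line.
\end{proof}

The proof of Theorem~\ref{thm:B} will show that a linear constraint on an orbit closure forces the same constraint on the functions
$$r^x_n(m)=e^x_n(m)-e^x_n(0).$$
The next two lemmas determine when these functions can satisfy such a constraint.

Fix $x$ and $n$. For $N\geq n$, let $J^x_N$ be the set of $m$ such that the expected $v_n$ numbered $m$ is the last one in an expected $v_N$. This is a residue class modulo $Q_{n,N}$, and $\Zz=J^x_n\supseteq J^x_{n+1}\supseteq\cdots$. By \eqref{eq:vn},
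\begin{equation}\label{eq:toeplitz}
c^x_n(b+iQ_{n,N})=a_{N,i}\qquad(b\in J^x_{N+1},\ 1\leq i<q_N).
\end{equation}
So for $m\notin J^x_N$, the value $c^x_n(m)$ depends only on $m$ modulo $Q_{n,N}$. For $m\in J^x_N$ it belongs to $A_N$. The finite sets $A_N$ decrease, so they are eventually equal to a set $A$ with at least two elements. Put $\kappa=\max A-\min A>0$. This number is the same for $X$ and $\bar X$.

For a bounded function $u:\Zz\to\mathbb R$ define
$$\osc(u)=\inf_{L\geq1}\ \sup_{s,t\in\Zz}|u(t+sL)-u(t)|.$$
Periodic functions have $\osc(u)=0$, and $\osc(\lambda u)=|\lambda|\osc(u)$.

\begin{lemma}\label{lem:osc}
Let $x\in X$, $n\geq0$ and $P\geq1$, and put
$$u(t)=r^x_n(Pt+P)-r^x_n(Pt)-Ph_n=\sum_{m=Pt}^{Pt+P-1}c^x_n(m).$$
Then $\osc(u)=\kappa$. In particular $u$ is not periodic.
\end{lemma}

\begin{proof}
Choose $N$ so that $Q=Q_{n,N}\geq P$ and $A_N=A$. Each interval $[Pt,Pt+P-1]$ contains at most one element of $J^x_N$. Replacing $t$ by $t+sQ$ therefore changes at most one term of the sum, and both values of that term lie in $A$. So $\osc(u)\leq\kappa$.

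For the other inequality, let $L\geq1$ and put $K=PLQ$. Choose $N'\geq N$ so that $\gcd(K,Q_{n,M})$ has the same value $g$ for all $M\geq N'$, and fix $b\in J^x_{N'}$. Any $a\in A$ equals some $a_{M,i}$ with $M\geq N'$. By \eqref{eq:toeplitz}, $c^x_n$ is equal to $a$ on a residue class modulo $Q_{n,M+1}$ that is contained in $J^x_{N'}$. The elements of this class are congruent to $b$ modulo $g$, so the class meets $b+K\Zz$ by the Chinese remainder theorem. Hence $c^x_n$ takes every value of $A$ on $b+K\Zz$.

Choose $t$ with $b\in[Pt,Pt+P-1]$. Then $u(t+sLQ)-c^x_n(b+sK)$ does not depend on $s$. So $u$ takes two values differing by $\kappa$ on $t+L\Zz$.
\end{proof}

\begin{lemma}\label{lem:twoterm}
Let $X'$ be $X$ or $\bar X$, with spacer parameter $(a'_{M,i})$. Let $x\in X$, $x'\in X'$, $n\geq0$ and $P,P'\geq1$, and suppose that
\begin{equation}\label{eq:twoterm}
r^x_n(Pt)/P=r^{x'}_n(P't)/P'\qquad\text{for all }t\in\Zz .
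\end{equation}
Then $P=P'$. Moreover, in the case $X'=\bar X$ the subshift $X$ is symmetric, and in the case $X'=X$ we have $x\approx x'$.
\end{lemma}

\begin{proof}
Let $u$ and $u'$ be the functions of Lemma~\ref{lem:osc} for $(x,P)$ and $(x',P')$. Then $u/P=u'/P'$, so $\kappa/P=\kappa/P'$. Hence $P=P'$ and $u=u'$.

For each $N\geq n$ there is $t$ with $u(t)\neq u(t+Q_{n,N})$. The interval $[Pt,Pt+P-1]$ must then meet both $J^x_N$ and $J^{x'}_N$. So $J^x_N=J^{x'}_N+\delta_N$ for some $|\delta_N|<P$. One value $\delta$ occurs for infinitely many $N$. Since the classes are nested,
\begin{equation}\label{eq:aligned}
J^x_N=J^{x'}_N+\delta\qquad\text{for all }N\geq n .
\end{equation}

Suppose $X'=X$. By \eqref{eq:toeplitz} and \eqref{eq:aligned}, $c^x_n(m+\delta)=c^{x'}_n(m)$ for all $m$ outside $\bigcap_NJ^{x'}_N$. This intersection has at most one element. So $x'$ agrees with a shift of $x$ on a right half-line, and $x\approx x'$.

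Suppose $X'=\bar X$. The function $r^x_n-r^{x'}_n$ vanishes on $P\Zz$ and has bounded increments. Hence $D(m)=r^x_n(m+\delta)-r^{x'}_n(m)$ is bounded. For $0\leq j_M<q_M$, the displayed copy of $v_n$ in $v_N$ that is preceded by $\sum_{M=n}^{N-1}j_MQ_{n,M}$ other displayed copies starts at
$$\sum_{M=n}^{N-1}\bigl(j_Mh_M+a_{M,1}+\cdots+a_{M,j_M}\bigr).$$
The same formula holds in $X'$ with $a'$ in place of $a$. Take $b\in J^{x'}_N$. By \eqref{eq:aligned}, the values of $D(m)-D(b+1)$ for $b<m\leq b+Q_{n,N}$ form the sumset $E_n+\cdots+E_{N-1}$, where
$$E_M=\Bigl\{\sum_{i=1}^{j}(a_{M,i}-a'_{M,i}):0\leq j<q_M\Bigr\}.$$
The diameter of a sumset in $\Zz$ is the sum of the diameters. Since $D$ is bounded and $N$ is arbitrary, $E_M=\{0\}$ for all large $M$. Thus $a_{M,i}=a'_{M,i}$ for all large $M$, which says that $X$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Keep one index from each class of mutually linked indices. If $j$ is an omitted index and $i$ is the retained index linked to it, then $x_j$ is asymptotic to $T^{k_{ij}}x_i$ under forward iteration of $T^{\ell_i}$. Asymptotic points have the same image under $\pi$, so $\pi(x_j)=\pi(x_i)+k_{ij}$. The formula for $x$ therefore follows from the formula for the retained coordinates. So we may assume that $x$ is unlinked.

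Put $Z=\omega(x)$. Clearly $\pi(Z)\subseteq\pi(x)+\Zz\ell$. For the reverse inclusion it suffices to prove the following.

\textit{Claim.} There are $K\geq1$ and $y\in X^d$, forward asymptotic to a point $T^{t\ell}x$, such that $T^{Kk}y\in Z$ for all $k\in\Zz^d$.

Indeed, we may take $K$ to be a multiple of $p$. Then $Z$ contains the whole set $\pi^{-1}(\pi(y))$, by the first observation above. Since $Z$ is invariant under $T^{\pm\ell}$, it contains $\pi^{-1}(\pi(x)+\Zz\ell)$.

To prove the claim, reverse every coordinate with $\ell_i<0$. We now have $x\in X_1\times\cdots\times X_d$, where each $X_i$ is $X$ or $\bar X$, and all $\ell_i$ are positive. If $i\neq j$ and $\ell_i=\ell_j$, our hypotheses give one of two alternatives:
\begin{enumerate}
\item[(i)] both coordinates or neither were reversed, and $x_i\not\approx x_j$;
\item[(ii)] exactly one was reversed, and $X$ is not symmetric.
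\end{enumerate}
Replacing $x$ by $T^{t\ell}x$ for a large $t$, we may also assume that no coordinate $x_i$ is exceptional with its right tail $V$ starting at a positive position. Define
\begin{align*}
F&=\{y\in X_1\times\cdots\times X_d:\ y_i[0,\infty)=x_i[0,\infty)\text{ for all }i\},\\
G&=\{k\in\Zz^d:\ T^kZ\subseteq Z\}.
\end{align*}
The set $G$ is closed under addition and contains $\Zz\ell$. Every $y\in F$ has $\omega(y)=Z$, and $\omega(T^ky)=T^k\omega(y)$. Therefore
\begin{equation}\label{eq:inG}
y\in F\ \text{ and }\ T^ky\in Z\quad\Longrightarrow\quad k\in G .
\end{equation}

For $y\in F$ and $m\in\Zz^d$, write $r^y_n(m)=(r^{y_1}_n(m_1),\dots,r^{y_d}_n(m_d))$. The bound on the spacers gives
\begin{equation}\label{eq:error}
\|r^y_n(m+k)-r^y_n(m)-h_nk\|_\infty\leq B\|k\|_\infty\qquad(m,k\in\Zz^d).
\end{equation}
We also have, for any vectors $m_n\in\Zz^d$,
\begin{equation}\label{eq:return}
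\text{every limit point of }T^{r^y_n(m_n)}y\text{ as }n\to\infty\text{ belongs to }F.
\end{equation}
To see this, take $t>0$ with $y_i(t)=0$. The starting coordinate of the expected $v_n$ containing $t$ is nonincreasing in $n$. It cannot stabilize at a positive value, since the tail $V$ would start there. So for large $n$, the expected $v_n$ numbered $0$ in $y_i$ covers $[0,t]$. A shift by any $r^{y_i}_n(m)$ puts another copy of $v_n$ in the same place, so it does not change $y_i[0,t]$. As $t$ can be arbitrarily large, \eqref{eq:return} follows.

\textit{Step 1: $G$ is a group, and $Z$ contains a point of $F$.}
By \eqref{eq:error} and \eqref{eq:return}, there is a subsequence along which $h_n\ell-r^x_n(\ell)$ is a constant vector $k^0$ and $T^{r^x_n(\ell)}x$ converges to some $y\in F$. Along it $T^{h_n\ell}x\to T^{k^0}y$, so $T^{k^0}y\in Z$ and $k^0\in G$. Fix this $y$, and write $r_n=r^y_n$ from now on.

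Let $k\in G$. Choose a subsequence along which $h_nk-r_n(k)$ is a constant vector $k'$ and $T^{r_n(k)}y$ converges to some $y'\in F$. Fix $t\geq0$. For large $n$ the point $T^{(h_n-t)k+k^0}y$ lies in $Z$, and along the subsequence it converges to $T^{k^0+k'-tk}y'$. By \eqref{eq:inG},
$$k^0+k'-tk\in G\qquad\text{for all }t\geq0 .$$
Dividing by $t$, we see that $-k$ lies in the closure of the convex cone $\Lambda\subseteq\mathbb R^d$ generated by $G$. This holds for all $k\in G$, so $\Lambda$ is dense in the linear span of $G$. A dense convex subset of a finite-dimensional vector space is the whole space. Hence $-k\in\Lambda$ for all $k\in G$.

By Carath\'eodory's theorem, $-k$ is a nonnegative combination of linearly independent elements of $G$. The coefficients are then rational. So $-Nk\in G$ for some $N\geq1$, and $-k=-Nk+(N-1)k\in G$. Thus $G$ is a group. In particular $-k^0\in G$, so $y\in Z$ and $T^ky\in Z$ for every $k\in G$.

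\textit{Step 2: $r_n(G)\subseteq G$ for all large $n$.}
Fix $k\in G$. We show that for all large $n$,
\begin{equation}\label{eq:step}
r_n(m)\in G\ \Longrightarrow\ r_n(m+k)\in G\qquad\text{for every }m\in\Zz^d .
\end{equation}
Otherwise, for infinitely many $n$ there is $m_n$ with $r_n(m_n)\in G$ and $r_n(m_n+k)\notin G$. The vectors
$$r_n(m_n)+h_nk-r_n(m_n+k)$$
lie outside $G$, and they are bounded by \eqref{eq:error}. Pass to a subsequence along which they equal a fixed $k'\notin G$ and $T^{r_n(m_n+k)}y$ converges to some $y'\in F$. The points $T^{r_n(m_n)+h_nk}y$ lie in $Z$ and converge to $T^{k'}y'$. By \eqref{eq:inG}, $k'\in G$, which is a contradiction.

Now apply \eqref{eq:step} to the members of a finite generating set of $G$ and to their negatives. Since $r_n(0)=0$, induction on word length gives $r_n(G)\subseteq G$ for all large $n$. Fix such an $n$.

\textit{Step 3: $G$ has finite index in $\Zz^d$.}
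Suppose not. Among the nonzero $\alpha\in\mathbb Q^d$ orthogonal to $G$, choose one whose support $I$ is minimal. By Step 2, the function
$$\Phi(m)=\sum_{i\in I}\alpha_i\,r^{y_i}_n(m_i)$$
vanishes on $G$. Since $\ell\in G$ has no zero entry, $|I|\geq2$.

Suppose $I=\{i,j\}$. Then $\alpha_i\ell_i+\alpha_j\ell_j=0$, and the equations $\Phi(t\ell)=0$ become
$$r^{y_i}_n(\ell_it)/\ell_i=r^{y_j}_n(\ell_jt)/\ell_j\qquad(t\in\Zz).$$
Lemma~\ref{lem:twoterm}, applied with $X_i$ in the role of $X$, gives $\ell_i=\ell_j$. As $y_i\approx x_i$ and $y_j\approx x_j$, the rest of that lemma contradicts both (i) and (ii).

Suppose $I$ contains three distinct indices $i,j,j'$. By the minimality of $I$, the projections of $G$ to $\Zz^{I\setminus\{j\}}$ and to $\Zz^{I\setminus\{j'\}}$ have finite index. So there are $P\geq1$ and $k,k'\in G$ with $k_i=k'_i=P$, such that $k$ vanishes on $I\setminus\{i,j\}$ and $k'$ vanishes on $I\setminus\{i,j'\}$. In the expression $\Phi(tk+k')-\Phi(tk)-\Phi(k')$, all terms cancel except those with index $i$. Hence
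$$r^{y_i}_n(Pt+P)-r^{y_i}_n(Pt)=r^{y_i}_n(P)\qquad(t\in\Zz).$$
This contradicts Lemma~\ref{lem:osc}.

So $G\supseteq K\Zz^d$ for some $K\geq1$. By Step 1, $T^{Kk}y\in Z$ for all $k\in\Zz^d$. Undoing the reversals gives the claim.
\end{proof}

\section{Factors of Products}\label{sec:products}
We will use the following consequence of Theorem~\ref{thm:B}. If $k$ has no zero entry, then $T^{pk}$ has a dense orbit in every product of fibers of $\pi$. When $X$ is symmetric, we first make the entries of $k$ positive by using the isomorphism between $T$ and $T^{-1}$. The fibers of $\pi$ are uncountable and the classes of $\approx$ are countable. So the given product of fibers contains an unlinked point, and Theorem~\ref{thm:B} applies to it.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $I$ be the set of indices $i$ for which there are $y,\tilde y\in C$ that differ only in coordinate $i$ and satisfy $\pi(y)=\pi(\tilde y)$ and $\varphi(y)\neq\varphi(\tilde y)$. Changing the other coordinates one at a time shows that $\varphi=\psi\rho_I$ for a map $\psi:C_I\to Y$, which is continuous by compactness. Let $H$ be the group of standard automorphisms $g$ of $C_I$ with $\psi g=\psi$. Then $\varphi$ factors through $C_I/H$.

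We first show that
\begin{equation}\label{eq:notranslation}
T^k\in H\quad\Longrightarrow\quad k_i=0\text{ for all }i\in I .
\end{equation}
Suppose that $J=\{i\in I:k_i\neq0\}$ is nonempty. The map $T^{pk}\in H$ moves only the coordinates in $J$. It has a dense orbit in each set obtained by fixing the other coordinates and letting those in $J$ range over given fibers of $\pi$. So $\psi$ is constant on every such subset of $C_I$, contrary to the definition of $I$. This proves \eqref{eq:notranslation}. It follows that an element $T^k\sigma$ of $H$ is determined by $\sigma$ and the residues modulo $p$ of the $k_j$ with $j\notin I$. In particular $H$ is finite.

Now let $x\in C$ be unlinked and let $\varphi(x')=\varphi(x)$. Apply Theorem~\ref{thm:B} to $(x,x')\in X^{2d}$ with the admissible vector $(\ell,\ell)$, and put $\Omega=\omega(x,x')$. Every $(y,y')\in\Omega$ satisfies $\varphi(y)=\varphi(y')$. The first projection of $\Omega$ is $\omega(x)=C$.

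We claim that each $x_i$ with $i\in I$ is linked to some $x'_j$ with $j\in I$. Suppose this fails for $i$, and take $y,\tilde y$ witnessing that $i\in I$. Choose $y'$ with $(y,y')\in\Omega$. Replace $y_i$ by $\tilde y_i$, and replace each coordinate of $y'$ linked to it by the corresponding shift of $\tilde y_i$. By Theorem~\ref{thm:B}, the resulting pair $(\tilde y,\tilde y')$ is again in $\Omega$. The altered coordinates of $y'$ are outside $I$ and keep their images under $\pi$. Thus
$$\varphi(y)=\varphi(y')=\varphi(\tilde y')=\varphi(\tilde y),$$
a contradiction.

Since $x$ is unlinked, no $x'_j$ is linked to two coordinates of $x$. So the links between indices in $I$ define a permutation of $I$, and it preserves $\ell$. For $j\notin I$, Theorem~\ref{thm:B} shows that $\pi(y'_j)-\pi(y_j)$ has the constant value $\pi(x'_j)-\pi(x_j)$ on $\Omega$. Consequently there is a map $g=T^k\sigma$ with
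$$\rho_I(y')=g\rho_I(y)\qquad\text{for all }(y,y')\in\Omega,$$
and $\rho_I(x')$ is forward asymptotic to $g\rho_I(x)$. We have $gC_I\subseteq C_I$ and $\psi g=\psi$. Since $g$ commutes with $T^\ell$ and permutes the products of fibers of $\pi$, it permutes the images of the components under $\rho_I$. So $gC_I=C_I$, and $g\in H$.

The same argument with $-\ell$ gives $g'\in H$ such that $\rho_I(x')$ is backward asymptotic to $g'\rho_I(x)$. The links are the same for $\ell$ and $-\ell$. So $g$ and $g'$ involve the same permutation, and they act in the same way on the coordinates outside $I$. By \eqref{eq:notranslation}, $g=g'$. For each $j\in I$, the $j$th coordinates of $\rho_I(x')$ and $g\rho_I(x)$ therefore agree on a right and on a left half-line. By Lemma~\ref{lem:approx} they are equal. Hence $\rho_I(x')=g\rho_I(x)$. The converse implication holds by the definition of $H$.

If the $\ell_i$ are distinct, every point of $C$ is unlinked. The map $C_I/H\to Y$ is then a continuous bijection, hence an isomorphism.
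\end{proof}

For weakly mixing subshifts the description is simpler.

\begin{corollary}\label{cor:wm}
Let $X$ be a weakly mixing rank-one subshift with bounded spacer parameter, and let $\ell$ be admissible. Every factor of $(X^d,T^\ell)$ is an almost one-to-one factor of a system $X^I/H$, where $H$ is a group of permutations of $I$ preserving $\ell$. If the $\ell_i$ are distinct, then $(X^d,T^\ell)$ is minimal, and each of its factor maps is one of the $2^d$ coordinate projections followed by an isomorphism.
\end{corollary}

\begin{proof}
Here $p=1$, so $C=X^d$ and $C_I=X^I$. The finite group $H$ of Theorem~\ref{thm:C} acts on $\mathbb R^I$, with $T^k\sigma$ acting as $w\mapsto k+\sigma w$. The average of an orbit is a fixed point. Its coordinatewise integer part $u$ is also fixed, because each map is a permutation followed by an integer translation. Thus $k=u-\sigma u$ and $T^k\sigma=T^u\sigma T^{-u}$ for every $T^k\sigma\in H$. So the automorphism $T^u$ conjugates $H$ to a group of permutations.

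If the $\ell_i$ are distinct, then $H$ is trivial and every point is unlinked. The last assertion follows from Theorems~\ref{thm:B} and~\ref{thm:C}.
\end{proof}

The words ``almost one-to-one'' cannot be removed when exponents are repeated. Collapsing the diagonal of $(X\times X,T\times T)$ to a point gives an infinite factor with a fixed point, whereas $X^I/H$ has no periodic point when $I$ is nonempty.

\end{document}
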